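\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Nm}{\overline{zN^+}}
\newcommand{\Sym}{\mathcal{L}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Unbounded Toeplitz operators]{Unbounded Toeplitz operators and the shift on de Branges-Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A densely defined operator $T$ on the Hardy space is called Toeplitz if $S^*TS$ extends $T$, where $S$ is the shift. In 2008 Sarason asked for a description of the closed Toeplitz operators, and whether they are determined by symbols. We show that the shift on the domain of such an operator is modelled by a de Branges-Rovnyak space, and we deduce an explicit one-to-one parametrization of all closed Toeplitz operators by pairs of Schur functions. Each of them has a unique symbol, and those sharing a symbol correspond to shift invariant subspaces of a de Branges-Rovnyak space. We then prove that the spectrum is connected on the Riemann sphere, and we determine all selfadjoint Toeplitz operators. Apart from the scalars, these are absolutely continuous.
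\end{abstract}
\subjclass[2020]{47B35, 46E22, 47A15, 47B25}
\keywords{de Branges-Rovnyak space; unbounded Toeplitz operator; operator model; shift invariant subspace; spectrum}
\maketitle

\section*{INTRODUCTION}

Write $\D$ for the open unit disc, $\T$ for its boundary and $m$ for normalized Lebesgue measure on $\T$. Functions in the Hardy spaces $H^p$ and in the Smirnov class $N^+$ are identified with their boundary values, so that $N^+\cap L^p=H^p$. The set of complex conjugates of functions in $zN^+$ is denoted by $\Nm$. In particular $H^2\cap\Nm=\{0\}$. Let $S$ be the shift $f\mapsto zf$ on $H^2$, let $P_+$ be the projection of $L^2$ onto $H^2$, and put
\[
k_w(z)=\frac{1}{1-\overline wz},\qquad P_w=(1-|w|^2)|k_w|^2,\qquad w\in\D .
\]

For $b$ in the closed unit ball of $H^\infty$, the de Branges-Rovnyak space $H(b)$ is the Hilbert space with reproducing kernel $(1-\overline{b(w)}b(z))k_w(z)$. We call $b$ nonextreme if $\log(1-|b|^2)\in L^1$. In this case $b$ has a mate $a_b$, the outer function with $a_b(0)>0$ and $|a_b|^2+|b|^2=1$ on $\T$. A function $h\in H^2$ then belongs to $H(b)$ exactly when there is $h^+\in H^2$ with
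\begin{equation}\label{plus}
\overline b\,h-\overline{a_b}\,h^+\in\overline{zH^2}.
\end{equation}
The function $h^+$ is unique, and $\|h\|_b^2=\|h\|^2+\|h^+\|^2$. For these facts see \cite[Chapter IV]{Sa94} and \cite{FM16}.

The shift $X$ on a nonextreme $H(b)$ space is expansive, and $X^*X-I$ has rank at most one. Gu and Luo \cite{GL} used these spaces as models for quasi-analytic $2n$-isometries with rank one defect, and found the invariant subspaces of the models. The general model for analytic expansive operators is due to Aleman and Malman \cite{AM19} and to Luo, Gu and Richter \cite{LGR}. In this paper we show that operators with rank one defect govern the theory of unbounded Toeplitz operators.

Brown and Halmos \cite{BH64} proved that a bounded operator $T$ on $H^2$ has the form $f\mapsto P_+(\psi f)$ with $\psi\in L^\infty$ if and only if $S^*TS=T$. This suggests the following definition.

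\begin{definition}
A densely defined operator $T$ on $H^2$, with domain $\Dom(T)$, is a \emph{Toeplitz operator} if $S\Dom(T)\subseteq\Dom(T)$ and $S^*TSf=Tf$ for all $f\in\Dom(T)$. A measurable function $\psi$ on $\T$ is a \emph{symbol} of $T$ if $\psi f-Tf\in\Nm$ for all $f\in\Dom(T)$.
\end{definition}

Sarason \cite{Sa08} asked whether the closed Toeplitz operators can be characterized, and in particular whether each of them is determined in some sense by a symbol. He also required that $S^*f\in\Dom(T)$ whenever $f\in\Dom(T)$ and $f(0)=0$. We will see that this is automatic. The analytic and coanalytic cases are treated in \cite{Sa08}; see also \cite{Su97}. Rosenfeld \cite{Ro16} gave a partial answer by attaching a candidate symbol to each vector of the domain, and rational symbols with poles on $\T$ were studied in \cite{GHJR}. To our knowledge the general problem has remained open. Our first two theorems solve it.

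Call a pair $(b,c)$ of nonextreme functions \emph{admissible} if $b(0)=0$ and
\begin{equation}\label{adm}
\int_\T\frac{1-|bc|^2}{|1+bc|^2}\,dm=1 .
\end{equation}
Condition \eqref{adm} says that the Herglotz measure of $(1-bc)/(1+bc)$ is absolutely continuous. It holds, for example, when $\|bc\|_\infty<1$.

\begin{theorem}\label{main1}
For every admissible pair $(b,c)$ the formula
\[
T_{b,c}\Big(\frac{a_c}{1+bc}\,h\Big)=\frac{a_b\,c}{1+bc}\,h+h^+,\qquad h\in H(b),
\]
defines a closed Toeplitz operator with domain $\frac{a_c}{1+bc}H(b)$. Every closed Toeplitz operator equals $T_{b,c}$ for exactly one admissible pair.
\end{theorem}

Let $\Sym$ be the set of measurable functions $\psi$ on $\T$ with $\log^+|\psi|\in L^1$.

\begin{theorem}\label{main2}
\textup{(i)} Every closed Toeplitz operator has exactly one symbol. The symbol of $T_{b,c}$ is
\[
\psi=\frac{c+\overline b}{\overline{a_b}\,a_c},
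\]
and the functions that occur as symbols are exactly those in $\Sym$.

\textup{(ii)} Among the closed Toeplitz operators with a given symbol $\psi\in\Sym$ there is a smallest and a largest. If the largest is $T_{b,c}$, then these operators are in one-to-one correspondence with the closed shift invariant subspaces of $H(b)$ that contain $a_bH^2$.
\end{theorem}

Thus a symbol always exists, but it need not determine the operator. The invariant subspace theorem of \cite{GL} will give symbols shared by exactly $n+1$ operators.

Once symbols are available, the main spectral theorems for bounded Toeplitz operators can be proved for all closed ones. For bounded operators, the next result is due to Hartman and Wintner \cite{HW54} and to Widom \cite{Wi64}.

\begin{theorem}\label{main3}
The spectrum of a closed Toeplitz operator contains the essential range of its symbol, and its closure in the Riemann sphere is connected.
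\end{theorem}

Selfadjointness of unbounded Toeplitz matrices was studied by Hartman \cite{Ha63}. In the semibounded case, Rosenblum \cite{Ro60} proved absolute continuity and Yafaev \cite{Ya17} characterized the closable forms. Our last theorem needs no semiboundedness. As usual, $\widetilde\theta$ is the conjugate function of $\theta$.

\begin{theorem}\label{main4}
Let $\psi\in\Sym$ be real and let $\theta=\arctan\psi$. There is at most one selfadjoint Toeplitz operator with symbol $\psi$, and there is one if and only if
\begin{equation}\label{sa}
\int_\T e^{\widetilde\theta}\cos\theta\,dm=\int_\T e^{-\widetilde\theta}\cos\theta\,dm=\cos\Big(\int_\T\theta\,dm\Big).
\end{equation}
Its spectrum is the closed convex hull of the essential range of $\psi$, and is purely absolutely continuous unless $\psi$ is constant.
\end{theorem}

Several ideas come from earlier work. Sarason \cite{Sa08} identified $H(b)$ with the domain of a coanalytic Toeplitz operator in the graph norm. Our passage from an isometric multiplier to a Schur function follows the description of nearly invariant subspaces by Hitt \cite{Hi88} and Sarason \cite{Sa88}. The expression for $\psi$ also arises when two half-line nonlinear Fourier transforms are multiplied, and that theory has a similar pair of extremal solutions \cite{TT,VY02}. The spectral results adapt Wiener-Hopf factorization, Widom's differential equation \cite{Wi66}, and the exponential formula for the resolvent used in \cite{Ro60}.

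Section 1 constructs the model and proves Theorem \ref{main1}. Section 2 deals with symbols and invariant subspaces. Theorems \ref{main3} and \ref{main4} are proved in Section 3.

\section{Operator model}

\subsection{The shift on the domain of a Toeplitz operator}
Let $b$ be nonextreme with $b(0)=0$, and put $\varphi=b/a_b$. The space $H(b)$ is invariant under $S$ and $S^*$, it contains $a_bH^2$, and the polynomials are dense in it \cite[Chapters II and IV]{Sa94}. The constant $1$ is a unit vector spanning $H(b)\ominus SH(b)$. From \eqref{plus} we get $(S^*h)^+=S^*h^+$, and hence
\begin{equation}\label{zplus}
(zh)^+=zh^++(zh)^+(0),\qquad \|zh\|_b^2=\|h\|_b^2+|(zh)^+(0)|^2 .
\end{equation}
Also
\begin{equation}\label{monomial}
(z^n)^+=\sum_{j=1}^n\overline{\widehat\varphi(j)}\,z^{n-j},\qquad n\ge0 ,
\end{equation}
where $\widehat\varphi(j)$ are the Taylor coefficients of $\varphi$.

We use the following model theorem; see \cite[Theorem 4.6 and Introduction]{LGR} and \cite[Proposition 2.1]{AM19}. In the case of rank zero it is the Wold decomposition, and $b=0$.

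\begin{theorem}\label{model}
Let $X$ be a bounded operator on a Hilbert space $H$. Suppose that $\bigcap_nX^nH=\{0\}$, that $\dim\ker X^*=1$, and that $X^*X-I$ is positive and has rank at most one. Then $X$ is unitarily equivalent to the shift on $H(b)$ for some nonextreme $b$ with $b(0)=0$.
\end{theorem}

Let $T$ be a Toeplitz operator, with graph norm $\|f\|_T^2=\|f\|^2+\|Tf\|^2$. For $f\in\Dom(T)$ put $\ell(f)=(TSf)(0)$. Since $S^*TSf=Tf$,
\begin{equation}\label{ell}
TSf=STf+\ell(f),\qquad \|Sf\|_T^2=\|f\|_T^2+|\ell(f)|^2 .
\end{equation}

\begin{lemma}\label{closure}
If $T$ is closable, then $\ell$ and $S$ are bounded for the graph norm, and the closure of $T$ is a Toeplitz operator.
\end{lemma}

\begin{proof}
If $\ell$ were unbounded, there would be $f_j\in\Dom(T)$ with $\|f_j\|_T\to0$ and $\ell(f_j)=1$. Then $Sf_j\to0$ and $TSf_j\to1$, which is impossible for a closable operator. The other assertions follow from \eqref{ell}.
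\end{proof}

For the rest of this subsection $T$ is closed, $\Dom=\Dom(T)$ carries the graph norm, and $X=S|\Dom$. By \eqref{ell}, $X^*X-I$ is positive and has rank at most one. Moreover $\bigcap_nX^n\Dom\subseteq\bigcap_nz^nH^2=\{0\}$. Since $X$ has closed range, it follows that $E=\Dom\ominus X\Dom$ is nonzero. For $e\in E$, let $[e]$ be the closure in $\Dom$ of the polynomial multiples of $e$.

\begin{lemma}\label{cyclic}
Let $e\in E$ be a unit vector. There is a nonextreme $b$ with $b(0)=0$ such that $h\mapsto eh$ is unitary from $H(b)$ onto $[e]$, and
\begin{equation}\label{Teh}
T(eh)=h\,Te+h^+,\qquad h\in H(b).
\end{equation}
\end{lemma}

\begin{proof}
We have $[e]\ominus X[e]=\C e$, so Theorem \ref{model} applies to $X|[e]$. It gives a unitary $W:H(b)\to[e]$ with $WS=XW$. As $W1$ is a unimodular multiple of $e$, we may assume that $W1=e$. Then $Wh=eh$ for polynomials $h$. Convergence in either space implies pointwise convergence in $\D$, so $Wh=eh$ for all $h\in H(b)$.

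By \eqref{zplus} and \eqref{ell}, the linear functionals $h\mapsto\ell(eh)$ and $h\mapsto(zh)^+(0)$ have the same modulus. Hence they differ by a unimodular factor. Multiplying $b$ by a unimodular constant leaves $H(b)$ unchanged and multiplies $h^+$ by the conjugate constant. So we may assume that $\ell(eh)=(zh)^+(0)$.

Since $1^+=0$, formula \eqref{Teh} holds for $h=1$. If it holds for $h$, then it holds for $zh$ by \eqref{zplus} and \eqref{ell}. Thus it holds for polynomials, and in general by taking pointwise limits.
\end{proof}

\begin{lemma}\label{index}
The space $E$ is spanned by an outer function $u$, and $\Dom=[u]$.
\end{lemma}

\begin{proof}
Suppose that $e,e'\in E$ are orthonormal. Let $L=(X^*X)^{-1}X^*$, so that $LX=I$, $LE=\{0\}$, and $Q=I-XL$ is the orthogonal projection onto $E$. For a polynomial $p$ we have $QL^n(pe)=\widehat p(n)e$. Therefore $QL^n[e]\subseteq\C e$, and likewise $QL^n[e']\subseteq\C e'$. If $x\in[e]\cap[e']$, then $QL^nx=0$ for all $n$. It follows that $x=X^nL^nx$ for all $n$, and so $x=0$.

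On the other hand, Lemma \ref{cyclic} gives nonextreme $b,b'$ with $ea_bH^2\subseteq[e]$ and $e'a_{b'}H^2\subseteq[e']$. The nonzero function $a_ba_{b'}ee'$ lies in both of these spaces. This contradiction shows that $\dim E=1$.

Now Theorem \ref{model} applies to $X$ itself. Since the polynomials are dense in $H(b)$, we get $\Dom=[u]$ for any nonzero $u\in E$. As $\Dom$ is dense in $H^2$, the function $u$ is outer.
\end{proof}

\subsection{Classification}
It remains to decide which functions can occur as $u$ and $Tu$.

\begin{lemma}\label{herglotz}
Let $b$ be nonextreme with $b(0)=0$, let $\varphi=b/a_b$, and let $u,v\in H^2$. The map $h\mapsto(uh,vh+h^+)$ is an isometry from $H(b)$ into $H^2\oplus H^2$ if and only if
\begin{equation}\label{herg}
\int_\T\frac{\zeta+z}{\zeta-z}\big(|u(\zeta)|^2+|v(\zeta)|^2\big)\,dm(\zeta)=1-2v(z)\varphi(z),\qquad z\in\D .
\end{equation}
\end{lemma}

\begin{proof}
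An isometry of this form on the polynomials extends to $H(b)$, and pointwise convergence shows that the extension is given by the same formula. So let $h$ be a polynomial, and put $w=|u|^2+|v|^2$. By \eqref{monomial},
\[
\|uh\|^2+\|vh+h^+\|^2-\|h\|_b^2=\int_\T|h|^2(w-1)\,dm+2\re\sum_{n>j}\widehat{v\varphi}(n-j)\,\widehat h(j)\,\overline{\widehat h(n)} .
\]
This Hermitian form vanishes identically if and only if $\widehat w(0)=1$ and $\widehat w(n)=-\widehat{v\varphi}(n)$ for $n\ge1$. That is \eqref{herg}.
\end{proof}

For an admissible pair $(b,c)$ we write
\begin{equation}\label{uv}
u=\frac{a_c}{1+bc},\qquad v=\frac{a_b\,c}{1+bc}.
\end{equation}
We prove Theorem \ref{main1} in the following more precise form.

\begin{theorem}\label{class}
If $(b,c)$ is admissible, then $T_{b,c}(uh)=vh+h^+$ defines a closed Toeplitz operator, and $h\mapsto uh$ is unitary from $H(b)$ onto its domain with the graph norm. The map $(b,c)\mapsto T_{b,c}$ is a bijection onto the set of closed Toeplitz operators.
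\end{theorem}

\begin{proof}
Let $(b,c)$ be admissible. The function $1+bc$ is outer, so $u,v\in N^+$ and $u$ is outer. Put $G=(1-bc)/(1+bc)$. Then $\re G>0$, $G(0)=1$, $G=1-2v\varphi$, and
\[
\re G=\frac{1-|bc|^2}{|1+bc|^2}=|u|^2+|v|^2\quad\text{on }\T .
\]
By \eqref{adm}, we have $u,v\in H^2$ and the Herglotz measure of $G$ has no singular part. So \eqref{herg} holds. By Lemma \ref{herglotz}, the pairs $(uh,vh+h^+)$ form a closed subspace of $H^2\oplus H^2$ isometric to $H(b)$. This subspace is the graph of an operator with domain $uH(b)$. The domain is dense because $u$ is outer, and it is shift invariant. Finally $S^*(vzh+(zh)^+)=vh+h^+$, so $T_{b,c}$ is Toeplitz.

Conversely, let $T$ be a closed Toeplitz operator. Let $u$ be the unit vector in $E$ with $u(0)>0$, and put $v=Tu$. By Lemmas \ref{cyclic} and \ref{index}, there is a nonextreme $b$ with $b(0)=0$ such that $\Dom(T)=uH(b)$ isometrically and $T(uh)=vh+h^+$. So \eqref{herg} holds. In particular $\re(1-v\varphi)\ge1/2$ in $\D$, and $1-v\varphi$ is outer. Define
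\[
c=\frac{v}{a_b(1-v\varphi)}\in N^+ .
\]
Then $1+bc=1/(1-v\varphi)$. Taking real parts of boundary values in \eqref{herg}, we get
\[
|u|^2+|v|^2=1-2\re(v\varphi)=|1-v\varphi|^2-|v\varphi|^2 .
\]
Since $1+|\varphi|^2=|a_b|^{-2}$, this becomes
\[
|u|^2=|1-v\varphi|^2(1-|c|^2)\quad\text{on }\T .
\]
Hence $|c|\le1$ on $\T$, so $c$ lies in the unit ball of $H^\infty$. Moreover $\log(1-|c|^2)\in L^1$. The outer functions $u$ and $a_c/(1+bc)$ have the same modulus and are positive at $0$, so they coincide. Thus \eqref{uv} holds. Setting $z=0$ in \eqref{herg} gives \eqref{adm}, and $T=T_{b,c}$.

For uniqueness, note that the function $u$ in \eqref{uv} is the unit vector of $E$ that is positive at $0$. So $T_{b,c}$ determines $u$, then $v=T_{b,c}u$, and then $h^+=T_{b,c}(uh)-vh$ for every polynomial $h$. By \eqref{monomial} it determines $\varphi$, hence $a_b$ and $b$. Finally $c=v/(a_b(1-v\varphi))$.
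\end{proof}

\begin{corollary}\label{third}
Let $T$ be a closed Toeplitz operator. If $f\in\Dom(T)$ and $f(0)=0$, then $S^*f\in\Dom(T)$. Moreover, $T^*$ is a closed Toeplitz operator.
\end{corollary}

\begin{proof}
The first assertion holds because $u(0)\ne0$ and $H(b)$ is $S^*$-invariant. Thus every $f\in\Dom(T)$ can be written as $f=\gamma u+Sf_1$ with $f_1\in\Dom(T)$ and $|\gamma|+\|f_1\|\le C\|f\|$. For $g\in\Dom(T^*)$,
\[
\La Tf,Sg\Ra=\gamma\La Tu,Sg\Ra+\La f_1,T^*g\Ra ,
\]
which is bounded by a multiple of $\|f\|$. So $Sg\in\Dom(T^*)$. Also $\La f,S^*T^*Sg\Ra=\La TSf,Sg\Ra=\La f,T^*g\Ra$.
\end{proof}

\section{Symbols and invariant subspaces}

\subsection{The symbol}
Let $\psi\in\Sym$, and let $\alpha$ be the outer function with $\alpha(0)>0$ and $|\alpha|^2=(1+|\psi|^2)^{-1}$. Define
\[
T^0_\psi f=P_+(\psi f),\qquad f\in\alpha H^2 .
\]
Let $T^{\max}_\psi$ be the operator whose graph consists of all $(f,y)\in H^2\oplus H^2$ with $\psi f-y\in\Nm$. This is a graph because $H^2\cap\Nm=\{0\}$. Clearly $T^0_\psi$ is a Toeplitz operator, and $T^{\max}_\psi$ extends it.

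\begin{lemma}\label{max}
$T_\psi^{\max}=(T^0_{\overline\psi})^*$, and $T_\psi^{\max}$ is a closed Toeplitz operator.
\end{lemma}

\begin{proof}
For $f,y\in H^2$ the function $\overline\alpha(\psi f-y)$ is in $L^2$. The pair $(f,y)$ lies in the graph of $(T^0_{\overline\psi})^*$ exactly when this function is orthogonal to $H^2$. Since $\alpha$ is outer, this is equivalent to $\psi f-y\in\Nm$. So $T_\psi^{\max}$ is closed. If $\psi f-y=\overline{zq}$ with $q\in N^+$, then
\[
\psi zf-\big(zy+\overline{q(0)}\big)=\overline{q-q(0)}\in\Nm .
\]
Hence $T^{\max}_\psi$ is Toeplitz.
\end{proof}

By Lemma \ref{closure}, the closure $T^{\min}_\psi$ of $T^0_\psi$ is also a closed Toeplitz operator with symbol $\psi$.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $T=T_{b,c}$, and put
\[
\psi=\frac{v+\overline\varphi}{u}=\frac{c+\overline b}{\overline{a_b}\,a_c}.
\]
For $h\in H(b)$, \eqref{plus} gives
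\[
\psi uh-T(uh)=\frac{\overline bh-\overline{a_b}h^+}{\overline{a_b}}\in\Nm .
\]
So $\psi$ is a symbol of $T$. If $\psi'$ is another one, then $(\psi-\psi')z^nu\in\Nm$ for all $n\geq0$. The conjugate of $(\psi-\psi')u$ then lies in $z^nN^+$ for every $n$, and so $\psi=\psi'$. Next,
\[
1+|\psi|^2=\frac{|1+bc|^2}{|a_ba_c|^2}=\frac1{|ua_b|^2}.
\]
Thus $\psi\in\Sym$ and $\alpha=ua_b$. Every function in $\Sym$ is a symbol by Lemma \ref{max}. This proves (i).

By definition, $T\subseteq T^{\max}_\psi$. Also $\alpha H^2=ua_bH^2\subseteq\Dom(T)$. For $f\in\alpha H^2$ we have $\psi f-Tf\in L^2\cap\Nm=\overline{zH^2}$, which means that $Tf=P_+(\psi f)$. Hence
\begin{equation}\label{between}
T^{\min}_\psi\subseteq T\subseteq T^{\max}_\psi .
\end{equation}
So the closed Toeplitz operators with symbol $\psi$ are the restrictions of $T^{\max}_\psi$ to those subspaces of its domain that are closed in the graph norm, are shift invariant, and contain $\alpha H^2$. Write $T^{\max}_\psi=T_{b,c}$, with a new pair $(b,c)$. The unitary $h\mapsto uh$ of Theorem \ref{class} commutes with the shift and maps $a_bH^2$ onto $\alpha H^2$. This proves (ii).
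\end{proof}

By \eqref{between} and Lemma \ref{max}, the symbol of $T^*$ is $\overline\psi$. If $\psi$ is bounded, then $\alpha H^2=H^2$ and $T$ is the classical Toeplitz operator. Conversely, if $T$ is bounded, then $\psi$ is bounded by the Brown-Halmos theorem and the uniqueness of the symbol.

\begin{corollary}
A Toeplitz operator is closable if and only if it has a symbol in $\Sym$. In particular, a matrix $(t_{j-n})_{j,n\ge0}$ with $\sum_{n\ge0}|t_n|^2<\infty$ defines a closable operator on the polynomials if and only if $\sum_{n\ge1}\overline{t_{-n}}\,z^n$ is the Taylor series of a function in $N^+$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemmas \ref{closure} and \ref{max} and Theorem \ref{main2}. For the second, let $\chi=\sum_{n\ge0}t_nz^n$. Testing on the constant $1$ shows that a symbol must have the form $\chi+\overline q$ with $q\in zN^+$. Such a function belongs to $\Sym$. Testing on the monomials shows that it is a symbol exactly when $t_{-n}=\overline{\widehat q(n)}$ for all $n\ge1$.
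\end{proof}

\subsection{The case of the $2n$-isometries}\label{isom}
Let $\varphi=z/(1-z)^n$ and $\psi=\overline\varphi$. Let $q$ be the polynomial with no zeros in $\overline\D$ such that $q(0)>0$ and $|q|^2=1+|1-z|^{2n}$ on $\T$. Then $\varphi=b/a_b$ with $b=z/q$ and $a_b=(1-z)^n/q$. Comparing \eqref{plus} with the definition of $T_\psi^{\max}$, we see that $T^{\max}_\psi=T_{b,0}$.

The shift on $H(b)$ is a strict $2n$-isometry \cite[Theorem 1.1]{LGR}. By \cite{GL}, its invariant subspaces containing $a_bH^2$ are the $n+1$ spaces
\[
(1-z)^nH^2+\operatorname{span}\{(1-z)^i:\ j\le i<n\},\qquad 0\le j\le n .
\]
So exactly $n+1$ closed Toeplitz operators have the symbol $\psi$, and these spaces are their domains.

\section{Spectrum of a closed Toeplitz operator}

\subsection{The resolvent}
We begin with Wiener-Hopf factorization for closed Toeplitz operators.

\begin{lemma}\label{inverse}
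\textup{(i)} Let $T$ be a closed Toeplitz operator with symbol $\psi$ and with a bounded inverse $R$. There are outer functions $f,g\in H^2$ such that $\psi f\overline g=1$ on $\T$ and
\begin{equation}\label{Rk}
Rk_w=\overline{g(w)}\,fk_w,\qquad R^*k_w=\overline{f(w)}\,gk_w,\qquad w\in\D .
\end{equation}

\textup{(ii)} Conversely, let $f,g\in H^2$ be outer, and let $R$ be a bounded operator satisfying the first identity in \eqref{Rk}. Then $R$ is injective, and $R^{-1}$ is a closed Toeplitz operator with symbol $1/(f\overline g)$.
\end{lemma}

\begin{proof}
The two identities in \eqref{Rk} are equivalent, since both say that
\[
\La Rk_w,k_z\Ra=f(z)\overline{g(w)}k_w(z).
\]

(i) Put $f_1=R1$ and $g=R^*1$. If $f_1(0)=0$, then $S^*f_1\in\Dom(T)$ by Corollary \ref{third}, and $TS^*f_1=S^*1=0$. This would force $f_1=0$. So we may define $f=f_1/f_1(0)$, and then $R1=\La1,g\Ra f$. By \eqref{ell},
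\[
SRx=RSx+\ell(Rx)f_1,\qquad x\in H^2 .
\]
Evaluation at $0$ gives $\ell(Rx)f_1(0)=-\La Sx,g\Ra$, so
\begin{equation}\label{displ}
RSx=SRx+\La Sx,g\Ra f .
\end{equation}
Since $k_w=1+\overline wSk_w$, we obtain $Rk_w=\overline wSRk_w+\La k_w,g\Ra f$. This is \eqref{Rk}. The functions $f$ and $g$ are outer because $R$ and $R^*$ have dense range.

As $Tf$ is constant, $\psi f=\overline q$ for some $q\in N^+$. Then $\psi fk_w-\overline{q(w)}k_w\in\Nm$, so $T(fk_w)=\overline{q(w)}k_w$. Comparison with \eqref{Rk} gives $q=1/g$.

(ii) By \eqref{Rk}, both $R$ and $R^*$ have dense range. So $T=R^{-1}$ is closed and densely defined. Testing on the kernels $k_w$ shows that $Rx-SRS^*x=\La x,g\Ra f$, which implies \eqref{displ}. Since $f$ is a multiple of $R1$, for each $x$ there is a constant $\gamma$ with $SRx=R(Sx+\gamma)$. Hence $SRx\in\Dom(T)$ and $S^*TSRx=x$. Thus $T$ is Toeplitz. The operator $R$ determines the product $f\overline g$, so the symbol is given by (i).
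\end{proof}

Let $T$ be a closed Toeplitz operator with symbol $\psi$. For $\lambda\notin\sigma(T)$ and $z\in\D$, put
\[
B_z(\lambda)=(1-|z|^2)\La(T-\lambda)^{-1}k_z,k_z\Ra .
\]
Recall that a bounded operator $A$ is determined by the numbers $\La Ak_z,k_z\Ra$, $z\in\D$.

\begin{lemma}\label{ode}
If $\lambda\notin\sigma(T)$, then $|\psi-\lambda|\ge\|(T-\lambda)^{-1}\|^{-1}$ a.e., $B_z(\lambda)\ne0$, and
\begin{equation}\label{logder}
\frac{B_z'(\lambda)}{B_z(\lambda)}=\int_\T\frac{P_z}{\psi-\lambda}\,dm .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{inverse} to $T-\lambda$, whose symbol is $\psi-\lambda$. Then $B_z(\lambda)=f(z)\overline{g(z)}$ is nonzero and has modulus at most $\|R\|$. Its boundary values are $1/(\psi-\lambda)$, which gives the inequality. Finally,
\[
B'_z(\lambda)=(1-|z|^2)\La Rk_z,R^*k_z\Ra=f(z)\overline{g(z)}\int_\T f\overline g\,P_z\,dm .\qedhere
\]
\end{proof}

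\begin{proof}[Proof of Theorem \ref{main3}]
The spectral inclusion is contained in Lemma \ref{ode}. For bounded $T$, connectedness is Widom's theorem \cite{Wi64}. So let $T$ be unbounded. Then $\psi$ and $\sigma(T)$ are unbounded.

Suppose that $\sigma(T)\cup\{\infty\}$ is disconnected. Then there is a polygonal Jordan curve $\Gamma$ in the resolvent set whose interior $\Omega$ meets $\sigma(T)$. The Riesz projection
\[
\Pi=-\frac1{2\pi i}\int_\Gamma(T-\lambda)^{-1}\,d\lambda
\]
is therefore nonzero. By \eqref{logder} with $z=0$, the winding number of $B_0$ along $\Gamma$ equals $-m(\{\psi\in\Omega\})$. So this measure is $0$ or $1$, and it is not $1$ because $\psi$ is unbounded.

Consequently $\overline\Omega$ is disjoint from the essential range of $\psi$. The right side of \eqref{logder} is then analytic in a simply connected neighborhood of $\overline\Omega$. Exponentiating a suitable primitive, we get an analytic function there that agrees with $B_z$ on $\Gamma$. Hence $\int_\Gamma B_z\,d\lambda=0$ for all $z\in\D$. This gives $\Pi=0$, a contradiction.
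\end{proof}

The point at infinity cannot be omitted. Take $f=i(1+z)$ and $g=1-z$ in Lemma \ref{inverse}(ii), so that $R=i(S-S^*)+i(I-SS^*)$. This is a rank one perturbation of a selfadjoint operator with spectrum $[-2,2]$. So $\sigma(R)$ consists of $[-2,2]$ and possibly some isolated points. Theorem \ref{main3}, applied to $R^{-1}$, rules out the latter. Thus $\sigma(R^{-1})=\{t\in\R:|t|\ge1/2\}$.

\subsection{Selfadjoint Toeplitz operators}
An operator $T$ is $m$-accretive if $\re\La Tf,f\Ra\ge0$ on $\Dom(T)$ and $I+T$ is onto. Its spectrum then lies in the closed right half-plane, and $t(T+t)^{-1}\to I$ strongly as $t\to+\infty$. Below, logarithms and arguments take their principal values.

\begin{theorem}\label{accretive}
Every $\psi\in\Sym$ with $\re\psi\ge0$ is the symbol of exactly one $m$-accretive Toeplitz operator. For this operator,
\begin{equation}\label{exp}
B_z(\lambda)=\exp\Big(-\int_\T\log(\psi-\lambda)\,P_z\,dm\Big),\qquad\re\lambda<0 .
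\end{equation}
\end{theorem}

\begin{proof}
Let $T$ be an $m$-accretive Toeplitz operator with symbol $\psi$. By \eqref{logder}, the two sides of \eqref{exp} have the same logarithmic derivative. Put $\lambda=-t$ and multiply both sides by $t$. As $t\to+\infty$, the left side tends to $1$. So does the right side, by dominated convergence, since
\[
|\log(1+\psi/t)|\le\log(1+|\psi|)+\pi/2,\qquad t\ge1 .
\]
This proves \eqref{exp}, and with it the uniqueness.

For existence, let $\theta=\arg(1+\psi)$. Let $O$ be an outer function with $|O|^2=1/|1+\psi|$, and put
\[
F(z)=\exp\Big(i\int_\T\frac{\zeta+z}{\zeta-z}\,\theta(\zeta)\,dm(\zeta)\Big),\qquad f=OF^{-1/2},\qquad g=OF^{1/2}.
\]
Since $|\theta|<\pi/2$, both $F$ and $1/F$ have positive real part. Hence $f$ and $g$ are outer. On $\T$ we have $F=e^{i\theta-\widetilde\theta}$, $f\overline g=1/(1+\psi)$, and
\begin{equation}\label{densities}
\begin{aligned}
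\re(1/F)&=e^{\widetilde\theta}\cos\theta=(1+\re\psi)|f|^2,\\
\re F&=e^{-\widetilde\theta}\cos\theta=(1+\re\psi)|g|^2 .
\end{aligned}
\end{equation}
In particular $f,g\in H^2$. Let $\mu$ be the Herglotz measure of $1/F$. Then $\mu\ge|f|^2m$, and
\[
\int_\T k_w\overline{k_z}\,d\mu=\frac{1/F(z)+\overline{1/F(w)}}{2(1-\overline wz)} .
\]

Define $R$ on the span of the kernels by $Rk_w=\overline{g(w)}fk_w$. For $x=\sum_j\gamma_jk_{w_j}$, put $y=\sum_j\gamma_j\overline{g(w_j)}k_{w_j}$, so that $Rx=fy$. Using $f=g/F$ and the last formula, we find
\begin{equation}\label{form}
\re\La Rx,x\Ra=\int_\T|y|^2\,d\mu\ \ge\ \int_\T|y|^2|f|^2\,dm=\|Rx\|^2 .
\end{equation}
So $R$ extends to a contraction. By Lemma \ref{inverse}(ii), $T=R^{-1}-I$ is a closed Toeplitz operator with symbol $\psi$. By \eqref{form}, it is $m$-accretive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
If $T$ is selfadjoint with symbol $\psi$, then $iT$ is $m$-accretive with symbol $i\psi$. So $iT$ must be the operator $A$ that Theorem \ref{accretive} attaches to $i\psi$. This proves uniqueness. It also shows that $T$ exists exactly when the Cayley transform $V=(I-A)(I+A)^{-1}=2R-I$ is unitary.

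We keep the notation of the last proof, where now $\theta=\arg(1+i\psi)=\arctan\psi$. We have
\[
\|x\|^2-\|Vx\|^2=4\big(\re\La Rx,x\Ra-\|Rx\|^2\big).
\]
By \eqref{form}, $V$ is an isometry if $\mu=|f|^2m$. Conversely, if $V$ is an isometry, the choice $x=1$ shows that these two measures have the same mass, and so they are equal. Now $\mu(\T)=\re(1/F(0))=\cos(\int\theta\,dm)$, while $|f|^2=e^{\widetilde\theta}\cos\theta$ by \eqref{densities}. Thus $V$ is an isometry if and only if
\[
\int_\T e^{\widetilde\theta}\cos\theta\,dm=\cos\Big(\int_\T\theta\,dm\Big).
\]
Passing to $V^*$ interchanges $f$ with $g$ and $F$ with $1/F$, and gives the other half of \eqref{sa}.

Now let $T$ be selfadjoint, and let $\nu_z$ be its spectral measure for the unit vector $k_z/\|k_z\|$. Applying \eqref{exp} to $iT$, we get
\begin{equation}\label{borel}
\int_\R\frac{d\nu_z(s)}{s-\lambda}=B_z(\lambda)=\exp\Big(-\int_\T\log(\psi-\lambda)\,P_z\,dm\Big),\qquad\im\lambda>0 .
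\end{equation}
Suppose that $t\in\R$ lies outside the closed convex hull of the essential range of $\psi$. Then the right side of \eqref{borel} extends analytically across $t$ with real boundary values. So all $\nu_z$ vanish on a fixed interval about $t$, and $t\notin\sigma(T)$. Conversely, let $t\in\R\setminus\sigma(T)$. By Lemma \ref{ode}, $t$ is not in the essential range and $B_0(t)$ is real and nonzero. By \eqref{borel}, its argument is $\pi\,m(\{\psi<t\})$. So this measure is $0$ or $1$, and $t$ lies outside the hull.

Finally, suppose that $\psi$ is not constant, and fix $z\in\D$ and $t\in\R$. Choose $0<\delta<1$ so that the set $J=\{|\psi-t|\le\delta\}$ satisfies $\rho:=\int_JP_z\,dm<1$. Splitting the last integral in \eqref{borel} over $J$ and $\T\setminus J$, write $B_z=\Phi_1\Phi_2$. Then $|\Phi_2(\lambda)|\le2/\delta$ for $|\lambda-t|<\delta/2$, and $0\le\arg\Phi_1\le\pi\rho$ in the whole upper half-plane. Choose $p>1$ with $p\rho<1$. Then
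\[
|\Phi_1|^p\le\frac{\re\big(e^{-i\pi p\rho/2}\Phi_1^p\big)}{\cos(\pi p\rho/2)} .
\]
The right side is positive and harmonic in the upper half-plane. So its integrals over the segments $I+i\eta$, where $I=(t-\delta/4,t+\delta/4)$, stay bounded as $\eta\downarrow0$. Hence $\im B_z(\cdot+i\eta)$ stays bounded in $L^p(I)$. By the Stieltjes inversion formula, $\nu_z$ has an $L^p$ density on $I$. As $t$ was arbitrary, $\nu_z$ is absolutely continuous. The kernels $k_z$ span a dense subspace, so $T$ is purely absolutely continuous.
\end{proof}

If $\psi\in\Sym$ is real and bounded on one side, then $\theta$ takes values in an interval of length less than $\pi$. In this case $F$ and $1/F$ belong to $H^1$, and \eqref{sa} follows from the mean value property. For example, when $n=2$ the symbol of Subsection \ref{isom} is $-|1-z|^{-2}$, so exactly one of its three closed Toeplitz operators is selfadjoint. Since taking adjoints reverses inclusions, it is the middle one. On the other hand, for the real symbol $\psi=i(1+z)/(1-z)$ we have $F=1-z$. The first integral in \eqref{sa} is then $1/2$ while the cosine is $1$, so no selfadjoint Toeplitz operator has this symbol.

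\end{document}
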